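# Finite equational bases for weak bisimulation congruences over CCS with communication

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study CCS without recursion, restriction and relabelling, over any finite non-empty set of names. With left merge and communication merge, rooted branching and rooted η-bisimilarity have finite equational bases. Rooted delay and rooted weak bisimilarity are not preserved by communication merge, and the standard remedy is a merge that looks past silent steps. We prove that with this operator no finite basis exists. We then give another auxiliary operator, without lookahead, with which both congruences are finitely based.

## 1. Known and new results

Fix a finite non-empty set of names, and a name a. Let Λ be the set of names and co-names. The letters α, β range over Λ, and μ ranges over Λ ∪ {τ}. CCS terms are built from variables, 0, μ.t, t+u and t‖u, with the usual transition rules. We write μ for μ.0, and ⇒ for a possibly empty sequence of τ-steps. We use three auxiliary operators.

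- **Left merge.** If p –μ→ p′, then p⌊q –μ→ p′‖q.
- **Communication merge.** If p –α→ p′ and q –ᾱ→ q′, then p|q –τ→ p′‖q′.
- **Weak communication merge.** If p ⇒ –α→ ⇒ p′ and q ⇒ –ᾱ→ ⇒ q′, then p⋈q –τ→ p′‖q′.

We also introduce a five-argument operator F. Put

G(x,y,z;u,v) := x⌊(y⌊z+v) + y⌊(x⌊z+u).

By definition, F(x,y,z;u,v) has the transitions of (x|y)⌊z + G(x,y,z;u,v). The symbol G is only an abbreviation.

The languages CCS_LC, CCS_W and CCS_F extend CCS with ⌊ and with |, ⋈ and F respectively. An equation is *valid* for a congruence if all its closed instances hold. A *basis* is a set of valid equations from which all valid equations, including those with variables, are derivable.

### Previous results

- Strong bisimilarity has a finite basis over CCS_LC (Aceto, Fokkink, Ingólfsdóttir and Luttik [4]).
- Over CCS itself, rooted branching bisimilarity is not finitely axiomatisable (Aceto, Castiglioni, Ingólfsdóttir and Luttik [1]). Neither is any congruence between it and rooted weak bisimilarity [3]. So auxiliary operators are necessary.
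- Paper [1] states that rooted branching bisimilarity has a finite basis over CCS_LC. It leaves the η, delay and weak cases open. For the last two it proposes ⋈, following Bergstra and Klop [6] and Hennessy [8]. The finite axiomatisation in [6] concerns closed terms.
- The later journal paper [2] gives finite bases for all four congruences for *pure interleaving*. With communication it treats the branching case, assuming *infinitely many* names. (I have not had access to its full text. No proof below depends on it.)

The proof in [1] has a gap. To pass from closed instances to open terms it substitutes a process α^(n+2) for a variable x, and this substitution identifies x|x with 0. We therefore do not use the completeness theorem of [1].

### New results

All three theorems hold for every finite non-empty set of names, even a single name.

**Theorem A.** Rooted branching and rooted η-bisimilarity have finite bases over CCS_LC.

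**Theorem B.** Rooted delay bisimilarity and rooted weak bisimilarity (observation congruence) have finite bases over CCS_F.

**Theorem C.** Over CCS_W, no congruence between strong bisimilarity and rooted weak bisimilarity has a finite basis. In particular, rooted delay and rooted weak bisimilarity have none.

The branching case of Theorem A is the statement of [1], and only its proof is new. The η case and Theorems B and C are, to my knowledge, new. They settle the finite basis question for the three congruences left open in [1].

## 2. The equivalences

Let X ∈ {b, η, d, w} stand for branching, η, delay and weak. The relation ∼_X is the largest symmetric relation with the following property. If p ∼_X q and p –μ→ p′, then either μ=τ and p′ ∼_X q, or there is a path

q ⇒ q₁ –μ→ q₂ ⇒ q′ with p′ ∼_X q′,  (1)

where p ∼_X q₁ if X ∈ {b,η}, and q₂=q′ if X ∈ {b,d}.

The rooted relation p ≃_X q requires every initial step of either process to be answered by a path (1), where now q₁=q if X ∈ {b,η}, and q₂=q′ if X ∈ {b,d}. Strong bisimilarity is written ∼.

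We use these standard facts [5,7].

- All these relations are equivalences, and ∼ ⊆ ≃_X ⊆ ∼_X ⊆ ∼_w.
- Parallel composition preserves ∼_X, and the CCS operators preserve ≃_X.
- *Stuttering:* if q ⇒ q′ ⇒ q″ and q ∼_X q″, then q ∼_X q′.

It follows directly that ⌊ and ⋈ preserve each ≃_X, and that | preserves ≃_b and ≃_η.

All runs are finite. The *trace* of a run is its sequence of visible actions. The *depth* of a process is the length of its longest trace, and it is additive over ‖. Weakly bisimilar processes have the same traces, and the same traces of maximal runs.

**Lemma 1.** F preserves ≃_d and ≃_w.

*Proof.* The term G is built from + and ⌊, and z occurs only to the right of ⌊. By symmetry, it therefore suffices to replace p by an equivalent p̃ in F(p,q,r;u,v) and to answer a communication between p –α→ p′ and q –ᾱ→ q′.

Take the answer of p̃ to p –α→ p′. If it starts with α, follow it in the summand (p̃|q)⌊r. If it starts with τ, follow it in the summand p̃⌊(q⌊r+v), synchronising its α-step with q⌊r –ᾱ→ q′‖r. In the delay case the communication is the last step, as required. ∎

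## 3. The axioms

We write t ≥ u, or u ≤ t, for the equation t = t+u.

### Strong axioms

Both CCS_LC and CCS_F have the following axioms.

- **(A)** + is associative, commutative and idempotent, with unit 0.
- **(L)** 0⌊x = 0; x⌊0 = x; μ.x⌊y = μ.(x‖y); (x⌊y)⌊z = x⌊(y‖z); (x+y)⌊z = x⌊z + y⌊z.

CCS_LC also has the following axioms from [4].

- **(C)** 0|x = 0; x|y = y|x; (x+y)|z = x|z + y|z; (x⌊y)|z = (x|z)⌊y; (x|y)|z = 0; α.x|ᾱ.y = τ.(x‖y); α.x|β.y = 0 for β≠ᾱ.
- **(P)** x‖y = x⌊y + y⌊x + x|y.

CCS_F has instead the following axioms. In F6, f and g stand for F and G applied to the same five fresh variables.

- **F1** x‖y = F(x,y,0;0,0)
- **F2** F(x,y,z;u,v) = F(y,x,z;v,u)
- **F3** F(x+x′,y,z;u,v) = F(x,y,z; x′⌊z+u, v) + F(x′,y,z; x⌊z+u, v)
- **F4** F(x⌊w,y,z;u,v) = F(x,y,w‖z; u, w‖(y⌊z+v))
- **F5** F(x,y,z;u,v)⌊w = F(x,y,z‖w; (x⌊z+u)‖w, (y⌊z+v)‖w)
- **F6** F(f,y,z;u,v) = F(g,y,z; f⌊z+u, v) + f⌊(y⌊z+v)
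- **F7** F(p,q,z;u,v) = G(p,q,z;u,v), where (p,q) is (0,y), (τ,y), or (α,β) with β≠ᾱ
- **F8** F(α,ᾱ,z;u,v) = G(α,ᾱ,z;u,v) + τ.z
- **F9** F(x,y,z;u,v) ≥ G(x,y,z;u,v)

Expanding the definition of F shows that these are valid for ∼. For F4 and F5, use (y⌊z+v)‖w ≥ y⌊(z‖w). For F6, note that f is g plus a summand whose initial steps are all silent. Hence f|y ∼ g|y, and f⌊z ≥ g⌊z.

### Axioms for τ

In CCS_LC, let ⟨p,q,t⟩ denote (p|q)⌊t. In CCS_F, let it denote a term F(p,q,t;u,v) with the last two arguments suppressed. In an axiom, suppressed arguments are fresh variables, different at each occurrence. In CCS_F we also write

s ⊒ (x,y,z) for s + G(x,y,z;u,v) ≥ F(x,y,z;u,v), with u, v fresh.

Below, I ranges over the subsets of Λ, and w, w_α, w′_α are distinct variables.

- **TB** μ.(τ.(x+y)+y) = μ.(x+y)
- **TL** x⌊τ.y = x⌊y
- **TF** F(x,y,τ.z;u,v) = F(x,y,z;u,v)
- **T2** τ.x ≥ x
- **T3** x⌊(w+τ.z) ≥ x⌊z
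- **η1** τ.(w+⟨x,y,z⟩) ≥ ⟨x,y,z⟩
- **η2** Σ_{α∈I} ⟨x,ᾱ, w_α+⟨y,α,z⟩⟩ + Σ_{α∉I} ⟨y,α, w_α+⟨x,ᾱ,z⟩⟩ ≥ ⟨x,y,z⟩
- **η3** τ.(w+x⌊z) + Σ_α α.(w_α+⟨x,ᾱ,z⟩) ≥ x⌊z
- **D1** ⟨x,y,w+τ.z⟩ ⊒ (x,y,z)
- **D2** Σ_{α∈I} ⟨x,ᾱ, w_α+⟨y,α,w′_α+τ.z⟩⟩ + Σ_{α∉I} ⟨y,α, w_α+⟨x,ᾱ,w′_α+τ.z⟩⟩ ⊒ (x,y,z)
- **D3** x⌊(w+τ.z) + Σ_α ⟨x,ᾱ,w_α+α.z⟩ ≥ x⌊z

TB, TL, T2 and T3 are forms of the classical τ-laws [6,7]. The finite system E_X consists of the strong axioms of its language together with the following.

| System | Language | Axioms for τ |
|---|---|---|
| E_b | CCS_LC | TB, TL |
| E_η | CCS_LC | TB, TL, T3, η1, η2, η3 |
| E_d | CCS_F | TB, TL, TF, T2, D1, D2, D3 |
| E_w | CCS_F | TB, TL, TF, T2, T3, D1, D2 |

**Lemma 2.** E_X is valid for ≃_X.

*Proof.* TB, TL and T2 are standard, and TF follows from TL by expanding F. For each remaining axiom we must answer the steps of the right side from the left side. In every case the two targets are strongly bisimilar.

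- In T3, a μ-step is answered by μτ.
- In η1, η2 and D1, a communication is answered by ττ, and in D2 by τττ. In η2 and D2, use the summand indexed by the action α that x performs. The other steps of F in D1 and D2 are steps of G.
- In η3 and D3, a τ-step of x is answered by ττ in the first summand. An α-step is answered by ατ in η3 and by τα in D3.

Each of these answers has the shape allowed for the congruences concerned. ∎

## 4. A generic closed instance

In Sections 4 and 5 the language is CCS_LC or CCS_F. Symbolic transitions of a similar kind appear in [1], and distinguishing substitutions are used in [4]. The new ingredient is Lemma 4.

### Symbolic transitions

A *simple term* has one of the forms

μ.t, x⌊t, ⟨x,α,t⟩, ⟨x,y,t⟩,

where x and y are variables, possibly equal. The arbitrary term t is its *continuation*.

The strong axioms derive 0‖t = t, and hence μ.t = μ⌊t. We use this tacitly. In CCS_F, the *guards* of a simple term F(p,q,t;u,v) are the two summands of G(p,q,t;u,v). They are simple terms of the form x⌊s or α.s.

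**Lemma 3.** By the strong axioms, every term equals a sum of simple terms with no new variables or names. In CCS_F we may require the sum to contain the guards of its summands.

*Proof.* Call a term reducible if it provably equals a sum of simple terms. The terms 0, x = x⌊0 and μ.t are reducible, and so are sums of reducible terms. If t is reducible, then so is t⌊w for every w, by (L) and F5. By (P) and F1, it remains to treat t|t′ and F(t,t′,z;u,v) for reducible t and t′.

For t|t′, distribute over sums and move the continuations outside, using (C) and (L). This leaves terms (p|q)⌊w in which each of p, q is a variable, a single action or a communication merge. If either is a communication merge or τ, the term equals 0, by (x|y)|z = 0 and τ = a|ā. If both are visible actions, it equals 0 or τ.w. Otherwise it is simple, up to commutativity.

For F(t,t′,z;u,v), F3 and F7 reduce to the case where t is simple. If t is an F-term, F6 replaces it by the sum of its guards, at the cost of a reducible summand, and we apply F3 again. Now F4 makes the first argument a variable or a single action. These steps leave the second argument unchanged. By F2 we can then treat the second argument in the same way. Each resulting F-term is simple up to F2, or is removed by F7 or F8.

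Finally, F9 adds the guards. ∎

Fix such a sum for each term t, and call its members the *summands* of t. An *event* is a pair (x,μ). Each summand gives *symbolic steps* t –(μ,m)→ t′, where m is a multiset of events, as follows.

| Summand | Labels of its steps to t′ |
|---|---|
| μ.t′ | (μ, ∅) |
| x⌊t′ | (μ, {(x,μ)}) for every μ |
| ⟨x,ᾱ,t′⟩ | (τ, {(x,α)}) |
| ⟨x,y,t′⟩ | (τ, {(x,α),(y,ᾱ)}) for every α |

A step labelled (τ,∅) is *idle*.

The strong axioms are valid for ∼. So for every closed substitution σ, the transitions of σ(t) are, up to ∼ on targets, exactly the following:

σ(t) –μ→ σ(t′)‖p₁‖…‖p_k,  (2)

where t –(μ,{(x₁,μ₁),…,(x_k,μ_k)})→ t′ and σ(x_i) –μ_i→ p_i for each i. We call the p_i *residuals*.

Let h(t) be the number of steps in a longest run of t when every variable is replaced by Σ_μ μ.0. By (2), h strictly decreases along symbolic steps.

### The substitution

Fix a finite set V of variables and a number H. Let m be a multiset of events. Call (t,m) *small* if t and m use only variables in V and 2h(t)+|m| ≤ 2H. If (t,m) is small and t –(μ,n)→ t′, then (t′,m+n) is small.

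Put M = 2H+3. Give each event e over V three *colours* e1, e2, e3. Assign to all the colours κ pairwise distinct *lengths* ℓ(κ) from M, M², M³, …. Writing a^k for a sequence of k prefixes a, define

P_e = a^ℓ(e1) + a^ℓ(e2),

σ(x) = Σ_{e=(x,μ)} ( μ.P_e + μ.a^ℓ(e3) ).

We call P_e a *probe*. Let [t,m] be the parallel composition of σ(t) with one copy of P_e for each occurrence of e in m.

**Lemma 4.** Let (t,m) and (u,n) be small. Suppose that the run [u,n] = r₀ –μ₁→ … –μ_k→ r_k, with k ≥ 0, has at most one visible action, and that r_k ∼_w [t,m]. Then there is a symbolic path

u = u₀ –(μ₁,n₁)→ … –(μ_k,n_k)→ u_k

such that r_i ∼ [u_i, n+n₁+…+n_i] for all i, and m = n+n₁+…+n_k.

*Proof.* By (2), we can represent the states of any run from [u,n], up to ∼, by a term part σ(u′) in parallel with a list of components. A component is either a probe that has not moved, or a *chain* of a's with a definite colour. A probe becomes a chain when it first moves. Exhausted chains stay in the list.

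Components perform only a, so they cannot communicate with each other. Along any run there are at most 2H components, and at most H steps involve the term part.

Extend the given run to a maximal one, and let c_κ be the final number of chains of colour κ. Call (c_κ) a *colour vector* of r_k. In the whole run the components perform Σ c_κ ℓ(κ) actions, of which at most H are synchronised. Hence the part after r_k has a trace of length

Σ_κ c_κ ℓ(κ) + δ, with |δ| ≤ H+1.

This number determines the vector. Indeed, two possible values of δ differ by less than M and every ℓ(κ) is divisible by M, so δ is determined. The c_κ are then digits in base M.

The same applies to maximal runs from [t,m]. Since r_k ∼_w [t,m], the two states have the same set of colour vectors.

We now recover the components of a state from its set of colour vectors. Fix an event e. Suppose that the state has term part σ(u′), has p unmoved probes P_e, and has l_i chains of colour ei. Let ν be the largest number of occurrences of e along a symbolic path from u′. For non-empty S ⊆ {1,2,3}, let b_S be the maximum of Σ_{i∈S} c_{ei} over all colour vectors. Then

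b_S = ν + Σ_{i∈S} l_i + (p if S meets {1,2}, and 0 otherwise).

The upper bound is clear. It is attained by following a symbolic path with ν occurrences of e, and choosing a colour in S whenever there is such a choice. Consequently

l₁ = b₁₂ − b₂, l₂ = b₁₂ − b₁, l₃ = b₁₂₃ − b₁₂, p = b₁ − b₃ − l₁ + l₃.

So r_k has the same probes as [t,m] and, like [t,m], it has no chains. Therefore no component moved in the given run, every residual created was a probe, and the probes present at the end are those of m. This is the assertion. ∎

## 5. Proof of Theorems A and B

Fix X, and let ⊢ mean derivability from E_X. TB gives τ.τ.x = τ.x. TL and TF give the following rule.

**(R)** If ⊢ τ.t = τ.t′, then the continuation t of a simple term can provably be replaced by t′.

Say that u *answers* a symbolic step t –(μ,m)→ t′ if there is a symbolic path from u to some u′ such that:

- its events add up to m;
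- its actions are τ^i μ τ^j, with i=0 if X ∈ {b,η} and j=0 if X ∈ {b,d};
- ⊢ τ.u′ = τ.t′.

**Lemma 5.** Let S be a summand of t. Suppose that u answers all steps of S and, in CCS_F, all steps of its guards. Then ⊢ u ≥ S.

*Proof.* Let t′ be the continuation of S. All relations in this proof are derivable ones. The label of a symbolic step determines the form of its summand, including its leading variables and action, up to swapping x and y in ⟨x,y,·⟩.

**Case X=b.** An answer is a single step. It comes from a summand of u of the same form as S, and (R) applies.

**Case X=η.** Every simple term can be written s⌊v. If u₁ ≥ s⌊u₂ and u₂ ≥ τ.u₃, then T3 gives u₁ ≥ s⌊u₃. Thus in the chain of inequalities given by an answer, we can delete every idle step except an initial one. By (R), we can take the last continuation to be t′.

- *S = μ.t′.* Only one step remains, so u ≥ S.
- *S = x⌊t′.* If some answer carries its event in its first step, then u ≥ S. Otherwise the answer for τ gives u ≥ τ.(w+x⌊t′), and the answer for each α gives u ≥ α.(w_α+⟨x,ᾱ,t′⟩), for suitable terms w and w_α. Apply η3.
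- *S = ⟨x,ᾱ,t′⟩.* We get u ≥ S or u ≥ τ.(w+S). In the second case apply η1.
- *S = ⟨x,y,t′⟩.* By η1 an initial idle step can also be deleted. If some answer carries both events in one step, then u ≥ S. Otherwise, for each α, we have u ≥ ⟨x,ᾱ,w_α+⟨y,α,t′⟩⟩ or u ≥ ⟨y,α,w_α+⟨x,ᾱ,t′⟩⟩. Apply η2.

**Case X ∈ {d,w}.** We use two observations.

(a) If u₁ reaches u₂ by idle steps, then u₁ ≥ u₂, by T2. So idle steps that precede another step can be deleted.

(b) Suppose that u₁ reaches u′ by idle steps and τ.u′ = τ.t′. Then a continuation u₁ can be replaced by one of the form w+τ.t′. For an empty path, use τ.t′ = τ.τ.t′ and (R), with w=0. Otherwise (a) gives u₁ ≥ τ.u′ = τ.t′, so take w=u₁.

Now consider the four forms of S.

- *S = μ.t′.* For d, (a) and (R) give u ≥ S. For w, (a) and (b) give u ≥ μ.(w+τ.t′), and T3 applies.
- *S = x⌊t′.* The answer for the event (x,τ) gives u ≥ x⌊(w+τ.t′). For w, apply T3. For d, the answer for (x,α) ends with its α-step. If that step carries the event for some α, then u ≥ S by (a) and (R). Otherwise u ≥ ⟨x,ᾱ,w_α+α.t′⟩ for every α, and D3 applies.

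In the two remaining cases, what we have just proved shows that u is above both guards of S.

- *S = ⟨x,ᾱ,t′⟩.* We get u ≥ ⟨x,ᾱ,w+τ.t′⟩, and D1 applies.
- *S = ⟨x,y,t′⟩.* If some answer carries both events in one step, then u ≥ ⟨x,y,w+τ.t′⟩, using F2 if necessary, and D1 applies. Otherwise, for each α, u is above ⟨x,ᾱ,w_α+⟨y,α,w′_α+τ.t′⟩⟩ or ⟨y,α,w_α+⟨x,ᾱ,w′_α+τ.t′⟩⟩. Apply D2. ∎

The case division in the next proof follows [1,5].

**Lemma 6.** If (t,m) and (u,m) are small and [t,m] ∼_X [u,m], then ⊢ τ.t = τ.u.

*Proof.* Use induction on h(t)+h(u), for all m simultaneously. Call a summand τ.s of t or u *inert* if [s,m] ∼_X [t,m].

If t and u have inert summands τ.t′ and τ.u′, induction gives τ.t = τ.u′ = τ.t′ = τ.u. So by symmetry assume that u has no inert summand.

We claim that u answers every step t –(μ,n)→ t′ of a non-inert summand. Up to ∼, we have [t,m] –μ→ [t′,m+n]. Suppose that μ=τ and [t′,m+n] ∼_X [u,m]. Then Lemma 4, applied to the empty run, gives n=∅, so the summand is inert, which we excluded.

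Hence [u,m] answers by a path (1). By Lemma 4 this path comes from a symbolic path with events n, ending in some u′ with [t′,m+n] ∼_X [u′,m+n]. Induction gives ⊢ τ.t′ = τ.u′.

If X ∈ {b,η}, we must also show that the initial part ⇒ q₁ is empty. Since q₁ ∼_X [u,m], Lemma 4 shows that this part consists of idle steps. By stuttering, its first step would come from an inert summand of u. So it is empty, and the claim holds.

Let t₀ be the sum of the non-inert summands of t. Guards are never inert, so Lemma 5 gives ⊢ u ≥ t₀.

If t has no inert summand, the symmetric argument gives ⊢ t = u. Otherwise induction gives τ.t′ = τ.u for every inert summand τ.t′ of t. Then, by TB,

τ.t = τ.(τ.u+t₀) = τ.(τ.(u+t₀)+t₀) = τ.(u+t₀) = τ.u. ∎

**Proof of Theorems A and B.** Soundness is Lemma 2. Let t=u be valid for ≃_X. Let V be the set of its variables and put H = max(h(t),h(u)). Then [t,∅] ≃_X [u,∅].

Each symbolic step t –(μ,n)→ t′ gives a step from [t,∅] to [t′,n], up to ∼. This step has a rooted answer from [u,∅]. By Lemma 4, the answer comes from a symbolic path with events n, ending in some u′ with [t′,n] ∼_X [u′,n]. By Lemma 6, ⊢ τ.t′ = τ.u′.

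So u answers every step of t, and Lemma 5 gives ⊢ u ≥ t. Symmetrically ⊢ t ≥ u. Hence ⊢ t = u. ∎

**Remark (infinitely many names).** Deleting η2, η3, D2 and D3 gives bases when the set of names is infinite. To see this, run the proof over a finite set consisting of the names in t and u and one further name b. No summand mentions b. So wherever Lemma 5 would use a deleted axiom, the answer for α=b falls under the other alternative.

## 6. Proof of Theorem C

We now work in CCS_W. We write t ≡ u if t=u is valid for ≃_w, and t ≤ u if t+u ≡ u. We write ≈ for ∼_w. Note that ≃_w preserves the property of having a transition.

For n ≥ 2, put

Y = y₁+…+y_n,

T = (x⌊Y)⋈ā,

R = (x⋈ā)⌊Y + Σ_k (x⌊y_k)⋈ā.

The equation **e_n: R+T = R** is valid for strong bisimilarity. Indeed, a step of T comes from a run of x⌊Y with trace a. If Y does not move in that run, the first summand of R matches the step. Otherwise the first move of Y selects some y_k, and (x⌊y_k)⋈ā matches it. This family is modelled on Moller's equations [9].

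We show that a finite set of equations valid for ≃_w cannot derive e_n for large n. This proves Theorem C, because equations valid for a finer congruence are valid for ≃_w.

### 6.1 Summands

*Atoms* are given by the grammar

A ::= v ∣ A⌊t ∣ A⋈α ∣ A⋈A,

where v is a variable and t is any term. The *heads* of an atom are the variable occurrences produced by the first clause. Its *frozen terms* are the terms t produced by the second, and fr(A) is their parallel composition. Its *nodes* are the occurrences of ⋈ produced by the last two clauses.

We define a finite set 𝒮(t) of prefixes μ.t′ and atoms. Write t ↠ t′ for the reflexive and transitive closure of the relation τ.t′ ∈ 𝒮(t).

- 𝒮(0)=∅, 𝒮(v)={v}, 𝒮(μ.t)={μ.t}, and 𝒮(t+u)=𝒮(t)∪𝒮(u).
- 𝒮(t⌊u) consists of μ.(t′‖u) for μ.t′ ∈ 𝒮(t), and A⌊u for atoms A ∈ 𝒮(t).
- For 𝒮(t⋈u), take all pairs of members of 𝒮(t′) and 𝒮(u′), where t↠t′ and u↠u′. A pair α.r, ᾱ.s contributes τ.(r‖s). An atom A and a prefix α.r, in either order, contribute (A⋈α)⌊r. Two atoms contribute A⋈A′. Other pairs contribute nothing.
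- 𝒮(t‖u) = 𝒮(t⌊u) ∪ 𝒮(u⌊t) ∪ 𝒮(t⋈u).

This is a recursion on size, because μ.t′ ∈ 𝒮(t) implies that t′ is smaller than t.

By induction, t ≡ Σ𝒮(t). The proof uses (A), (L), commutativity of ⋈, distributivity of ⋈ over finite sums, and these laws, which follow directly from the transition rules:

- τ.x⋈y ≡ x⋈y and x⋈α.y ≡ (x⋈α)⌊y;
- α.x⋈ᾱ.y ≡ τ.(x‖y), and α.x⋈β.y ≡ 0 for β≠ᾱ;
- x‖y ≡ x⌊y + y⌊x + x⋈y.

In particular, t↠t′ implies that σ(t) ⇒ r for some r ≈ σ(t′), for every closed σ.

We also use *monotonicity*. If σ′(v) simulates σ(v) for every variable v, then σ′(t) simulates σ(t). This follows by induction on t, since all rules have only positive premises.

### 6.2 A test process

For K ≥ 1 put N = 3K+2, and define

c₀ = 0, c_{k+1} = Σ_μ (μ.c_k + μ.0 + μ.a^N), c = c_K.

The depth of c is N+K. Every run of c has at most K actions different from a.

**Lemma 7.** Let A be an atom with h heads and fewer than K nodes. Let σ map its heads to c, and let d be 0 or a^N. Then σ(A) has a non-empty run to a process strongly bisimilar to d‖…‖d‖σ(fr A), with h copies of d. If A has a node, the run can be chosen silent. In particular,

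depth σ(A) ≥ hN + depth σ(fr A).  (3)

*Proof.* We show by induction that if A has j nodes, the run can be given any trace w with 0 < |w|+j ≤ K. For a variable this follows from the definition of c. For A⌊t, use the run of A. For A⋈α, use a run of A with trace ᾱw. For A⋈A′, use runs of A and A′ with traces aw and ā. ∎

### 6.3 Marking sums

For each two-element set π={i,j} ⊆ {1,…,n}, take a fresh variable z_π. A term t *splits* π if exactly one of y_i ≤ t and y_j ≤ t holds.

Define a map φ on terms over x,y₁,…,y_n. It fixes variables and commutes with every operator except +. For sums,

φ(t+u) = φ(t) + φ(u) + Σ { z_π : π={i,j}, t splits π, and y_i+y_j ≤ t+u }.

Call a closed substitution σ *admissible* if for each π there is i∈π with σ(z_π) ≤ σ(y_i). We need two facts.

**(φ1)** If σ is admissible, then σ(φt) ≡ σ(t). This follows by induction, since each inserted summand is absorbed.

**(φ2)** The prefixes in 𝒮(φt) are exactly the terms μ.φ(t′) with μ.t′ ∈ 𝒮(t). Every frozen term of an atom in 𝒮(φt) has the form φ(t′). This follows by induction along the definition of 𝒮, since φ inserts only variables and commutes with ‖.

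Let ρ_π map x to τ.0, z_π to a.0, and every other variable to 0. Say that s *passes* π if ρ_π(φs) has a transition.

The term φ(Y) has every z_π as a summand, so **R+T passes every π**. No z_π is inserted at the outer sums of R, because those sums have no transitions when x is 0. Neither τ⋈ā nor (τ⌊0)⋈ā has a transition. So **R passes no π**.

**Lemma 8.** Let l ≡ r, where l and r together have k subterms and 2^k < n. Let s=C[θl] and s′=C[θr] be terms over x,y₁,…,y_n, for a context C and a substitution θ. Then for some π, s passes π if and only if s′ does.

*Proof.* Assign to each index i the set of subterms t of l or r with y_i ≤ θt. Two indices receive the same set. Let π consist of these two, so that no such θt splits π.

Then φ inserts z_π at no sum belonging to l or r, and ρ_π maps all other inserted variables to 0. With θ′(v)=ρ_π(φ(θv)), we get

ρ_π(φ(θl)) ≡ θ′l ≡ θ′r ≡ ρ_π(φ(θr)).

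The variables inserted at a sum depend only on the ≡-classes of its arguments. So the insertions in C are the same for s and s′. Hence ρ_π(φs) ≡ ρ_π(φs′). ∎

**Lemma 9.** Let s ≡ R be a term over x,y₁,…,y_n. If s passes one pair π, then it passes every pair.

*Proof.* Choose B ∈ 𝒮(φs) such that ρ_π(B) has a transition. By (φ1),

σ(B) ≤ σ(R) for every admissible σ.  (4)

We apply Lemma 7 to finitely many atoms, all determined by the syntax of B. Take K larger than the number of nodes in each of them. Let χ map every variable to c. It is admissible.

When x is 0, R has no transition. So by (4), B is not a prefix and must be an atom. Moreover x is a head of B. Otherwise, mapping x to 0 and all other variables to c would contradict (4), by Lemma 7.

*Step 1: B has only one head.*

Every non-empty silent run of χ(R) ends, up to ∼, in a state c′‖c″ reached from c‖c by a run with trace a. In particular, depth χ(R) ≤ 2N+2K.

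Suppose that B has at least two heads. By (3) and (4), depth χ(fr B) ≤ 2K. By Lemma 7 with d=0 and by (4), χ(fr B) ≈ c′‖c″ for a state as above.

On the way to this state, each copy of c performs at most K+1 actions a, since its partner performs at most K actions ā. So each of c′ and c″ is either 0 or has depth at least N−K−1 > 2K. Both must therefore be 0, and χ(fr B) has depth 0.

On the other hand, take a head x and the lowest node above it. The argument of that node containing this head has the form (…(x⌊t₁)…)⌊t_r. Since ρ_π(B) has a transition, this argument has a non-empty trace under ρ_π. As ρ_π(x)=τ.0, some ρ_π(t_i) has positive depth. By monotonicity so does χ(t_i), a contradiction.

*Step 2: B has exactly one node, and it is ⋈ā.*

Let the nodes be ⋈α₁,…,⋈α_m, from the inside out. Map all variables except x to 0, so that σ(R) ≡ σ(x)⋈ā.

If m=0, then σ(x)=ā contradicts (4). Otherwise take σ(x)=ᾱ₁.….ᾱ_m.β. Then σ(B) has a non-empty silent run to β‖σ(fr B), up to ∼. By (4), α₁=ā and

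β‖σ(fr B) ≈ ᾱ₂.….ᾱ_m.β.

If m ≥ 2, this fails for β=α₂. So m=1.

By (φ2) and (L), there are now terms f and f′ over x,y₁,…,y_n such that

B ≡ ((x⌊φf)⋈ā)⌊φf′.

Consequently, for every pair π′,

ρ_π′(B) has a transition if and only if a is a trace of ρ_π′(φf).  (5)

*Step 3: the form of f and f′.*

For admissible σ, a step σ(x) –a→ d gives a non-empty silent run of σ(B) to d‖σ(f‖f′), up to ≈. With (4), this yields three facts.

1. depth χ(f‖f′) ≤ N+2K.
2. If σ(x)=c and every σ(y_k) is 0, then depth σ(f‖f′) ≤ K.
3. If σ(x)=a and every σ(y_k) is a possibly empty sequence of visible prefixes, then σ(f‖f′) is weakly bisimilar to σ(Y) or to some σ(y_k).

For the first two take d=a^N. For the third take d=0.

Call an atom A *plain* if it has no nodes, its head is some y_k, and every closed instance of fr(A) has depth 0. In that case A ≡ y_k.

Suppose that f↠g or f′↠g. We claim that 𝒮(g) consists of τ-prefixes and plain atoms. Fact 3, with all y_k mapped to 0, excludes visible prefixes. Let A ∈ 𝒮(g) be an atom.

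- By (3) and fact 1, A has one head, and depth χ(fr A) ≤ 2K < N.
- By (3) and fact 2, this head is not x. Let it be y_k.
- Suppose that A has nodes ⋈β₁,…,⋈β_m, from the inside out, with m ≥ 1. Map x to a, map y_k to β̄₁.….β̄_m.β₁, and map the other variables to 0. Then β₁ is a trace of σ(f‖f′), contrary to fact 3. So A has no nodes.
- Map x and y_k to a, and the other variables to 0. Fact 3 gives depth σ(fr A)=0. Hence if fr(A)↠g′, the set 𝒮(g′) contains no visible prefix. It contains no atom either, by (3) and depth χ(fr A)<N. So every closed instance of fr(A) has depth 0.

This proves the claim. It follows that f and f′ are ≡-equivalent to terms f₀ and f′₀ built only from 0, the y_k, + and τ-prefixing.

*Step 4: f silently reaches the whole sum Y.*

Let i∈π. The substitution ρ_π[y_i↦a] is admissible. By (5), monotonicity and (φ1), the corresponding instance of f has the trace a. So y_i occurs in f₀, for both i∈π.

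Map x and all y_k to a. Fact 3 gives depth σ(f‖f′)=1. Since σ(f) already has depth 1, the term f′₀ contains no variable, and so f′₀ ≈ 0.

Now map x to a and each y_k to a^k. Then σ(f) has maximal runs with two different trace lengths, so it is not weakly bisimilar to any a^k. By fact 3, σ(f) ≈ σ(Y).

Choose g with f↠g such that 𝒮(g) contains no τ-prefix. Since σ(Y) has no τ-step, σ(g) ≈ σ(Y). Thus 𝒮(g) consists of plain atoms, and every y_k is the head of one of them.

*Step 5: every pair is marked.*

For a term t such that 𝒮(t) consists of plain atoms, let J(t) be the set of indices of their heads. Then t ≡ Σ_{k∈J(t)} y_k, so y_k ≤ t if and only if k∈J(t). We prove by induction on such t that

π′ ⊆ J(t) implies that ρ_π′(φt) has an a-transition.

Since J(t) has at least two elements, t is not 0, a variable or a prefix. Nor is it t₁⋈t₂, since 𝒮(t₁⋈t₂) contains no plain atom. Three cases remain.

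- *t=t₁⌊t₂.* The set 𝒮(t₁) consists of plain atoms, and J(t₁)=J(t). Apply induction to t₁.
- *t=t₁‖t₂.* Both 𝒮(t₁) and 𝒮(t₂) consist of plain atoms. One of these sets is empty, since otherwise 𝒮(t) would contain an atom with a node. Apply induction to the other argument.
- *t=t₁+t₂.* If J(t₁) or J(t₂) contains π′, apply induction. Otherwise t₁ splits π′, so φ inserts z_π′ at this sum.

Apply this to g. By (φ2), φf↠φg, so a is a trace of ρ_π′(φf) for every π′. By (5), s passes every π′. ∎

**Proof of Theorem C.** Let E be a finite set of equations valid for ≃_w, each with at most k subterms. Take n>2^k, and suppose that E derives e_n.

Then there is a sequence R+T = s₀, s₁, …, s_p = R in which each step replaces an instance of one side of an axiom by the same instance of the other side, inside a context. By substituting 0 for any other variables, we may assume that all s_i are terms over x,y₁,…,y_n. All of them satisfy s_i ≡ R.

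The term s₀ passes every pair. If s_i passes every pair, then s_{i+1} passes some pair by Lemma 8, and hence every pair by Lemma 9. So R passes every pair. But R passes none, a contradiction. ∎
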